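\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}
\newtheorem*{teorema}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defini}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[The sharp exponent for Logvinenko-Sereda sets]{The sharp exponent for Logvinenko-Sereda sets on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a combination of Laplace eigenfunctions with eigenvalues at most $L$ on a compact manifold, and let $A$ fill a proportion $\gamma$ of every ball of radius $r/\sqrt L$. For large $L$ and all $0<p\le\infty$ we prove that $\|f\|_p\le C\gamma^{-2r/\pi-1/p}\|f\|_{L^p(A)}$. Neither $2/\pi$ nor $1/p$ can be lowered. In particular, the geometric description of Logvinenko-Sereda sets extends to all $0<p<\infty$.
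\end{abstract}
\maketitle

\section*{Introduction and statement of the results}

Let $(M,g)$ be a smooth, connected, compact Riemannian manifold of dimension $m\ge2$. We allow a smooth boundary, on which we impose either the Dirichlet or the Neumann condition. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\Delta_M$. For $L\ge\max(1,\lambda_1)$, let $E_L$ be the span of the eigenfunctions with eigenvalue at most $L$.

A measurable set $A\subset M$ will be called \emph{$(\gamma,r)$-dense at level $L$}, where $0<\gamma\le 1$ and $r>0$, if
\[
\vol\bigl(A\cap B(z,r/\sqrt L)\bigr)\ge\gamma\vol\bigl(B(z,r/\sqrt L)\bigr)\qquad\text{for all }z\in M.
\]
A family $\{A_L\}$ is \emph{relatively dense} if each $A_L$ is $(\gamma,r)$-dense at level $L$, with $\gamma$ and $r$ independent of $L$. It is \emph{$L^p$-Logvinenko-Sereda} if $\|f\|_p\le C\|f\|_{L^p(A_L)}$ for all $L$ and all $f\in E_L$.

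Ortega-Cerd\`a and Pridhnani \cite{OP} proved that the two notions agree when $p=2$ and $\partial M=\emptyset$. The sphere had been treated in \cite{MO}. Wang, Xu and Zhang \cite{WXZ} extended the theorem to $1<p<\infty$ and to manifolds with boundary, and left the case $p=1$ open. These results give no information on the constant. We study the smallest number $\Lambda_p(L,r,\gamma)$ such that
\[
\|f\|_p\le\Lambda_p(L,r,\gamma)\,\|f\|_{L^p(A)}
\]
for all $f\in E_L$ and all sets $A$ that are $(\gamma,r)$-dense at level $L$. The model is the following quantitative form \cite{Kov} of the theorem of Logvinenko and Sereda \cite{LS}.

\begin{teorema}[Kovrijkine]
Let $1\le p\le\infty$. Suppose that $f\in L^p(\R)$ has spectrum in an interval of length $b$ and that $A$ fills a proportion $\gamma$ of each interval of length $a$. Then
\[
\|f\|_p\le (C/\gamma)^{C(ab+1)}\|f\|_{L^p(A)}.
\]
\end{teorema}

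Kovrijkine proved a similar bound in $\R^m$. He also discussed the exact factor in front of $ab$, which on the line he placed between $1/(4\pi)$ and $(1+e)/2$. On the line and for $p=\infty$, the right factor is implicit in the solution of an extremal problem of Levin by Baernstein \cite{Bae} and Fryntov \cite{Fry}. We know of no sharp factor in higher dimensions. On the sphere, Dicke and Veseli\'c \cite{DV} obtained a bound whose exponent is proportional to $\sqrt L$, however small the balls are. The spectral inequalities of \cite{BM,DLR} concern balls of fixed radius and constants $e^{C\sqrt L}$, which is a different regime.

Our main result gives the sharp factor in every dimension. In Kovrijkine's notation $ab=4r$, so the factor is $1/(2\pi)$.

\begin{thm}\label{main}
Let $0<p\le\infty$ and $r>0$. There are $C$ and $L_0$, depending on $M$, $p$ and $r$, such that
\[
\Lambda_p(L,r,\gamma)\le C\gamma^{-\frac{2r}{\pi}-\frac1p}\qquad\text{for all }L\ge L_0,\quad 0<\gamma\le1.
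\]
\end{thm}

The exponent is optimal on every manifold, in the following sense.

\begin{thm}\label{sharp}
Let $0<p\le\infty$ and let $k\ge0$ be an integer.
\begin{enumerate}
\item If $r>k\pi/2$, there is $c>0$ such that, for all $0<\gamma\le1$,
\[
\liminf_{L\to\infty}\Lambda_p(L,r,\gamma)\ge c\,\gamma^{-k-\frac1p}.
\]
\item There is $\delta>0$ such that, if $k\pi/2<r<k\pi/2+\delta$, then Theorem~\ref{main} holds with $k$ in place of $2r/\pi$. For $k=0$ one can take $\delta=\pi/2$.
\end{enumerate}
\end{thm}

With an arbitrarily small loss in the factor, the constant has Kovrijkine's form in both parameters.

\begin{thm}\label{uniform}
Let $0<p\le\infty$ and $\epsilon>0$. There is $C=C(M,p,\epsilon)$ such that, for all $r\ge1$, $L\ge L_0(M,p,\epsilon,r)$ and $0<\gamma\le1$,
\[
\Lambda_p(L,r,\gamma)\le (C/\gamma)^{(\frac2\pi+\epsilon)r+\frac1p}.
\]
\end{thm}

The three theorems also hold in $\R^m$, with no restriction on $L$ (Remark~\ref{euclid}). As a consequence of the method, the two theorems of \cite{OP} hold for every exponent.

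\begin{cor}\label{charact}
Let $0<p<\infty$.
\begin{enumerate}
\item A family $\{A_L\}$ is $L^p$-Logvinenko-Sereda if and only if it is relatively dense.
\item Let $\partial M=\emptyset$. Positive measures $\mu_L$ satisfy $\int|f|^p\,d\mu_L\le C\|f\|_p^p$ for all $L$ and $f\in E_L$ if and only if
\[
\sup_{L}\sup_{z\in M}L^{m/2}\mu_L(B(z,1/\sqrt L))<\infty.
\]
\end{enumerate}
\end{cor}

For earlier work on the second statement when $p\ge1$, see also \cite{FM,WXZ}.

Two questions remain open. For radii outside the intervals in Theorem~\ref{sharp}(2), we determine the best exponent only up to an additive error of at most $1$. We also do not know whether $\epsilon$ can be taken to be $0$ in Theorem~\ref{uniform}. Our constants come from compactness and are not explicit.

The idea of the proof is as follows. As in \cite{Lue,OP}, we pass to a rescaled limit, which here is a function $F$ of exponential type $1$ on $\R^m$. If its sublevel sets $\{|F|\le s\}$ are much larger than $s^{1/\theta}$ near a point, then $|F|^{-2/\theta}$ is not integrable near that point in $\C^m$. All such points are zeros of one function of type $1/\theta$. This way of lowering the type is due to Bombieri \cite{Bom} and Skoda \cite{Sko}. By a theorem of Beurling \cite{Beu}, those zeros miss an open ball of radius $\pi\theta/2$. To avoid a loss in the exponent, we have to study the case of equality in Beurling's theorem.

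We write $B(z,r)$ for geodesic balls, $\BB(x,r)$ for balls of $\R^m$, and $|E|$ for Lebesgue measure. The letters $C$ and $c$ denote positive constants that may change from line to line.

Section~\ref{s1} describes the rescaled limits of $E_L$. Sections~\ref{s2}--\ref{s4} contain the Euclidean part of the argument. Theorems~\ref{main} and~\ref{sharp} are proved in Section~\ref{s5}, Theorem~\ref{uniform} in Section~\ref{s6}, and Corollary~\ref{charact} in Section~\ref{s7}.

\section{Rescaled limits of $E_L$}\label{s1}

Let $d_L$, $B_L$, $V_L$ and $\Delta_L=\Delta_M/L$ be the distance, balls, volume and Laplacian of the metric $Lg$. We have $V_L(B_L(z,r))\le Cr^m$ for all $r$, and the reverse inequality holds for $r\le\sqrt L$. In particular, $(1+d_L(z,\cdot))^{-m-1}$ has uniformly bounded integral.

With respect to $V_L$, the kernel of $e^{(1-is)\Delta_L}$ is bounded by $C\exp(-c\,d_L^2/(1+s^2))$ for $s\in\R$; see \cite[Theorem 3.4.8]{Dav} and \cite[Section 2]{WXZ}. Apply Fourier inversion to $e^t\psi(t)$, where $\psi\in C_c^\infty(-2,2)$. This gives, for all $l\ge0$,
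\begin{equation}\label{kernel}
|\psi(-\Delta_L)(z,w)|\le C_l\|\psi\|_{C^{l+2}}(1+d_L(z,w))^{-l}.
\end{equation}

Let $\B_\sigma$ be the space of functions of polynomial growth on $\R^m$ with spectrum in $\{|\xi|\le\sigma\}$. By the Paley-Wiener-Schwartz theorem, these are the restrictions of the entire functions that satisfy $|F(\zeta)|\le C(1+|\zeta|)^Ne^{\sigma|\im\zeta|}$ for some $C$ and $N$. Writing $F=F*\varphi$ with a fixed $\hat\varphi\in C_c^\infty$, we see that
\begin{equation}\label{normal}
\sup_{\zeta\in\C^m,\ |\zeta|\le R}|F(\zeta)|\le C_{R,N,\sigma}\sup_{x\in\R^m}\frac{|F(x)|}{(1+|x|)^{N}}.
\end{equation}
So a sequence in $\B_\sigma$ with a common polynomial majorant has a subsequence that converges locally uniformly in $\C^m$, and the limit is in $\B_\sigma$. We fix a real Schwartz function $\Phi\in\B_1$ with $\Phi(0)=\|\Phi\|_\infty=1$.

\begin{defini}
Let $N\ge1$ be an integer. A point $z$ is an \emph{$N$-peak} of $f\in E_L$ if $f(z)\neq0$ and
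\[
|f(w)|\le|f(z)|(1+d_L(z,w))^N\qquad\text{for all }w\in M.
\]
\end{defini}

If $f\not\equiv0$ and $x\in M$, then by the triangle inequality any maximum point of $|f(\cdot)|(1+d_L(x,\cdot))^{-N}$ is an $N$-peak. This weighted maximum is Peetre's maximal function.

Let $L_n\to\infty$ and $z_n\in M$. After passing to a subsequence, $d_{L_n}(z_n,\partial M)$ tends to some $b\in[0,\infty]$. If $b=\infty$, which includes the case $\partial M=\emptyset$, we put $\Omega=\R^m$ and let $\kappa_n$ be normal coordinates for $L_ng$ at $z_n$. If $b<\infty$, we put $\Omega=\{x_m\ge-b\}$ and let $\kappa_n$ be Fermi coordinates for $L_ng$, with $(0,-b)$ sent to the boundary point nearest to $z_n$.

In both cases the domains of the maps $\kappa_n$ exhaust $\Omega$, and $\kappa_n^{-1}(z_n)\to0$. The metrics $\kappa_n^*(L_ng)$ tend to the Euclidean one in $C^\infty_{\rm loc}(\Omega)$, so distances and volumes converge on bounded sets.

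\begin{lemma}\label{blowup}
Let $z_n$ be an $N$-peak of $f_n\in E_{L_n}$, with $f_n(z_n)=1$. Along a subsequence, there are $F\in\B_1$ and smooth functions $F_n\to F$ in $C^\infty_{\rm loc}(\R^m)$ with the following properties.
\begin{enumerate}
\item On each bounded subset of $\Omega$, $F_n=f_n\circ\kappa_n$ for large $n$.
\item $F(0)=1$ and $|F(x)|\le(1+|x|)^N$.
\item If $\Omega\neq\R^m$, then $F$ is even or odd with respect to $\partial\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\eta<1$, and let $\psi$ be equal to $1$ on $[0,1]$ and supported in $[-1,1+\eta/2]$. Applying \eqref{kernel} to $t^j\psi(t)$ we get, for all $j\ge0$,
\[
|\Delta_{L_n}^jf_n(w)|\le C_\eta(1+\eta)^j(1+d_{L_n}(z_n,w))^N.
\]
All these functions satisfy the boundary condition. By elliptic regularity, a subsequence of $f_n\circ\kappa_n$ converges in $C^\infty_{\rm loc}(\Omega)$ to a function $F$. It satisfies (2) on $\Omega$, and
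\begin{equation}\label{powers}
|\Delta^jF(x)|\le C_\eta(1+\eta)^j(1+|x|)^N.
\end{equation}

If $\Omega$ is a half-space, extend $F$ by odd reflection in the Dirichlet case and by even reflection in the Neumann case. Each $\Delta^jF$ satisfies the boundary condition, so reflection commutes with the powers of $\Delta$ in the sense of distributions. Since $0\in\Omega$, both (2) and \eqref{powers} persist on $\R^m$.

Let $\varphi$ be a test function supported in $\{|\xi|^2>1+2\eta\}$. Then
\[
|\langle\hat F,\varphi\rangle|=|\langle\widehat{\Delta^jF},|\xi|^{-2j}\varphi\rangle|\le Cj^{N+m+1}\Bigl(\frac{1+\eta}{1+2\eta}\Bigr)^j\longrightarrow0
\]
as $j\to\infty$. Hence $F\in\B_1$. To obtain $F_n$, cut off $f_n\circ\kappa_n-F$ outside a ball whose radius tends to infinity. Then extend it across $\partial\Omega$ with Seeley's extension operator, and add $F$.
\end{proof}

In the opposite direction, Euclidean functions can be moved to $M$.

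\begin{lemma}\label{transplant}
Suppose that $d_{L_n}(z_n,\partial M)\to\infty$. Let $F\in\B_\sigma$ be a Schwartz function, with $\sigma<1$. There are $f_n\in E_{L_n}$ such that $f_n\circ\kappa_n\to F$ locally uniformly and
\[
|f_n(w)|\le C_l(1+d_{L_n}(z_n,w))^{-l}\qquad\text{for all }l.
\]
\end{lemma}

\begin{proof}
Let $g_n=(\chi(\cdot/R_n)F)\circ\kappa_n^{-1}$, where $\chi$ is a cutoff equal to $1$ near $0$ and $R_n\to\infty$ slowly. Take $\sigma^2<a<1$ and $\psi\in C_c^\infty(-1,1)$ with $0\le\psi\le1$ and $\psi=1$ on $[0,a]$. Put $f_n=\psi(-\Delta_{L_n})g_n$. The decay follows from \eqref{kernel}.

Since $1-\psi(t)\le(t/a)^j$ for $t\ge0$, we have for every $j$
\[
\limsup_n\|f_n-g_n\|_{L^2(V_{L_n})}\le a^{-j}\|\Delta^jF\|_2\le(\sigma^2/a)^j\|F\|_2.
\]
So the left side is $0$. As in Lemma~\ref{blowup}, the functions $f_n\circ\kappa_n$ are bounded in $C^\infty_{\rm loc}$. Therefore they converge locally uniformly to $F$.
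\end{proof}

\section{A stable form of Beurling's theorem}\label{s2}

Beurling \cite{Beu} showed that a bounded function in $\B_1$ cannot vanish in every ball of a fixed radius less than $\pi/2$, unless it is zero; see also \cite{OU}. We show that at the critical radius the zeros must lie, somewhere, close to those of a cosine.

We use two classical facts \cite[Chapter 11]{Boas}. If $h\in\B_1$ is a real function of one variable and $|h|\le1$, then $h'^2+h^2\le1$ and
\begin{equation}\label{riesz}
-h'(t+\pi/2)=\frac4{\pi^2}\sum_{j\in\mathbb Z}\frac{(-1)^j}{(2j-1)^2}\,h(t+j\pi).
\end{equation}
The absolute values of the coefficients in \eqref{riesz} add up to $1$.

\begin{lemma}\label{beurling}
Let $G\in\B_1$ be real on $\R^m$ and not identically zero. Suppose that it has a zero in every closed ball of radius $\pi/2$. Put $a=1/(16(m+1))$. For small $\epsilon>0$ there are points $x_\epsilon$ and unit vectors $e_\epsilon$ such that $|x_\epsilon|\le2\epsilon^{-2}$, $\liminf_{\epsilon\to0}|G(x_\epsilon)|>0$, and
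\[
\sup\bigl\{|\cos(x\cdot e_\epsilon)|:\ |x|\le\epsilon^{-a},\ G(x_\epsilon+x)=0\bigr\}\longrightarrow0\quad\text{as }\epsilon\to0.
\]
\end{lemma}

\begin{proof}
The function $G_\epsilon(x)=G(x)\Phi(\epsilon x)$ belongs to $\B_{1+\epsilon}$. Its modulus attains its maximum at a point $q_\epsilon$, and this maximum stays bounded below as $\epsilon\to0$. For $|x|\ge\epsilon^{-2}$ we have $\epsilon|x|\ge|x|^{1/2}$, so $|G_\epsilon(x)|\le C\epsilon^2$. Hence $|q_\epsilon|\le\epsilon^{-2}$. Put
\[
v(x)=G_\epsilon\Bigl(q_\epsilon+\frac{x}{1+\epsilon}\Bigr)\Big/G_\epsilon(q_\epsilon).
\]
Then $v\in\B_1$, $v(0)=\|v\|_\infty=1$, and $\arccos v$ is $1$-Lipschitz. There is a unit vector $e_\epsilon$ with $v(t_0e_\epsilon)=0$ for some $0<t_0\le(1+\epsilon)\pi/2$. We use coordinates $x=(x_1,x')$ in which $e_\epsilon=e_1$.

We first look along the axis. The function $h(t)=v(t,0)$ satisfies $h(t)\ge\cos t$ on $[0,\pi]$, so $t_0\ge\pi/2$. Let $s=\epsilon^{1/3}$. The mean value theorem on $[\pi/2-s,t_0]$ gives a point $t_1+\pi/2$ with
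\[
-h'(t_1+\pi/2)\ge\frac{\sin s}{s+2\epsilon}\ge1-3\epsilon^{2/3}.
\]
Define $D_j(x')=1-(-1)^jv(t_1+j\pi,x')\ge0$. By \eqref{riesz},
\begin{equation}\label{axis}
D_j(0)\le C(1+j^2)\epsilon^{2/3}.
\end{equation}

To move away from the axis we use the curvature of the sphere. Fix a Schwartz function $W\ge0$ on $\R$ that is positive on $[-1,1]$, has integral $1$, and has spectrum in $[-1,1]$. Let $T=\epsilon^{-1/4}$ and $w_j=W(j/T)/T$. By Poisson summation, $\sum w_j=1$, and $\sum w_je^{ijt}=0$ when $\dist(t,2\pi\mathbb Z)>1/T$. Therefore
\[
Q(x)=\sum_j(-1)^jw_j\,v(x+j\pi e_1)
\]
has spectrum in $\{|\xi|\le1,\ |\xi_1|\ge1-1/(\pi T)\}$. On this set $|\xi'|\le T^{-1/2}$. Since $|Q|\le1$, Bernstein's inequality gives $|\nabla_{x'}Q|\le T^{-1/2}$. Together with \eqref{axis}, this yields
\[
\sum_jw_jD_j(x')=1-Q(t_1,x')\le CT^2\epsilon^{2/3}+|x'|T^{-1/2}\le C(1+|x'|)T^{-1/2}.
\]

Let $\rho=\epsilon^{-a}$, so that $\rho^{m+1}=T^{1/4}$. Then
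\[
\sum_{|j|\le T}\int_{|x'|\le3\rho}D_j\,dx'\le CT^{1/2}\rho^m.
\]
The range $|j|\le T$ contains at least $cT/\rho$ disjoint blocks $|j-j_0|\le2\rho$ with $j_0$ even. On one of them the sum is at most $CT^{-1/2}\rho^{m+1}=CT^{-1/4}$. Each $D_j$ is $1$-Lipschitz. So $D_j(x')=o(1)$, uniformly for $|j-j_0|\le2\rho$ and $|x'|\le2\rho$.

On the corresponding segments of length $\pi$ parallel to $e_1$, the $1$-Lipschitz function $\arccos v$ passes between the values $o(1)$ and $\pi-o(1)$. This forces
\[
v(t_1+j_0\pi+x_1,x')=\cos x_1+o(1)\qquad\text{uniformly for }|x|\le2\rho.
\]
Since $\epsilon\rho\to0$ and $|\Phi|\le1$, the point $x_\epsilon=q_\epsilon+(t_1+j_0\pi)e_\epsilon/(1+\epsilon)$ has the required properties.
\end{proof}

\section{Singularities of band-limited functions}\label{s3}

Let $F\not\equiv0$ be entire. Its complex singularity exponent $c_x(F)$ is the supremum of the numbers $\beta$ for which $|F|^{-2\beta}$ is integrable in a neighborhood of $x$ in $\C^m$. It is lower semicontinuous in $x$, and it is infinite where $F\ne0$. At a zero $x$ of $F$,
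\[
1/\ord_xF\le c_x(F)\le1,
\]
and $|F|^{-2c_x(F)}$ is not integrable near $x$; see \cite[Section 1]{DK}.

The next lemma is a standard quantitative form of Bombieri's theorem \cite{Bom}. For a function $u$ on $\C^m$ we write $u_\tau(\zeta)=\sup_{|\omega|\le\tau}u(\zeta+\omega)$.

\begin{lemma}\label{extension}
Let $u$ be plurisubharmonic in $\C^m$, with $u(0)>-\infty$. There is an entire function $G$ such that $G(0)=1$, $|G|^2e^{-2u}$ is locally integrable, and
\begin{equation}\label{submean}
|G(\zeta)|\le C_m\tau^{-m}(1+|\zeta|)^{m+2}e^{u_\tau(\zeta)-u(0)},\qquad 0<\tau\le1.
\end{equation}
\end{lemma}

\begin{proof}
The Ohsawa-Takegoshi theorem \cite{OT} gives a holomorphic function $G_0$ in the unit ball with $G_0(0)=1$ and $\int|G_0|^2e^{-2u}\le Ce^{-2u(0)}$. Let $\chi$ be a cutoff supported in that ball and equal to $1$ near $0$. By H\"ormander's theorem \cite[Theorem 4.4.2]{Hor}, there is a solution of $\bar\partial v=G_0\bar\partial\chi$ with
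\[
\int|v|^2e^{-2u}|\zeta|^{-2m}(1+|\zeta|^2)^{-2}\le\int|G_0\bar\partial\chi|^2e^{-2u}|\zeta|^{-2m}.
\]
This forces $v(0)=0$. So $G=\chi G_0-v$ is entire, $G(0)=1$, and
\[
\int|G|^2e^{-2u}(1+|\zeta|^2)^{-m-2}\le Ce^{-2u(0)}.
\]
The submean inequality on a ball of radius $\tau$ gives \eqref{submean}.
\end{proof}

The following alternative is the key step.

\begin{prop}\label{dichotomy}
Let $F\in\B_1$, $F\not\equiv0$, and let $\theta>0$. There is a closed ball $B\subset\R^m$ of radius $\pi\theta/2$ such that
\begin{enumerate}
\item[(a)] $c_x(F)>1/\theta$ for all $x\in B$, or
\item[(b)] $\ord_xF\le\theta$ for all $x\in B$.
\end{enumerate}
\end{prop}

\begin{proof}
After a dilation and a translation, we may assume that $F\in\B_\theta$, that $F(0)\ne0$, and that the balls have radius $\pi/2$. Suppose that (a) holds for no ball. Then
\[
Z=\{x\in\R^m:\ c_x(F)\le1/\theta\}
\]
meets every closed ball of radius $\pi/2$. We will prove (b).

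Let $G$ be given by Lemma~\ref{extension} with $u=\theta^{-1}\log|F|$. By \eqref{submean}, $G\in\B_1$. Since $|G|^2|F|^{-2/\theta}$ is locally integrable, $G$ vanishes on $Z$. We apply Lemma~\ref{beurling} to the real part of $G|_{\R^m}$, and obtain $x_\epsilon$ and $e_\epsilon$.

\smallskip\noindent\emph{A nonzero limit of translates of $F$.}
The values $|G(x_\epsilon)|$ are bounded below and $|x_\epsilon|\le2\epsilon^{-2}$. By \eqref{submean} and the polynomial growth of $F$, there is $n_0$ such that, for small $\epsilon$ and $x\in\R^m$,
\[
\sup_{\omega\in\C^m,\ |\omega|\le1}|F(x_\epsilon+\omega)|\ge\epsilon^{n_0},\qquad
|F(x_\epsilon+x)|\le\epsilon^{-n_0}(1+|x|)^{n_0}.
\]
Fix $N>n_0+2n_0/a$, and let $y_\epsilon$ maximize $|F(x_\epsilon+y)|(1+|y|)^{-N}$ over $y\in\R^m$. By \eqref{normal}, the maximum is at least $c\epsilon^{n_0}$. Hence $(1+|y_\epsilon|)^{N-n_0}\le C\epsilon^{-2n_0}$, and so $|y_\epsilon|=o(\epsilon^{-a})$.

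Put $b_\epsilon=x_\epsilon+y_\epsilon$. The functions $F(b_\epsilon+x)/F(b_\epsilon)$ are bounded by $(1+|x|)^N$ and equal $1$ at the origin. Along a sequence $\epsilon\to0$ they converge to a nonzero $F_0\in\B_\theta$. We may also assume that $e_\epsilon$ converges, and that $y_\epsilon\cdot e_\epsilon$ converges modulo $2\pi$.

Let $Z_0$ be the set of subsequential limits of points of $Z-b_\epsilon$ along this sequence. It is closed and it meets every closed ball of radius $\pi/2$. By Lemma~\ref{beurling}, after a rigid change of coordinates, $Z_0\subset\{\cos x_1=0\}$.

In fact these two sets are equal. If $q$ lies on one of the hyperplanes and $t>0$ is small, then the closed ball of radius $\pi/2$ centered at $q+(\pi/2-t)e_1$ meets the hyperplanes only within distance $\sqrt{\pi t}$ of $q$. This ball meets $Z_0$, and letting $t\to0$ gives $q\in Z_0$.

\smallskip\noindent\emph{The form of the limit.}
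Let $k=\lceil\theta\rceil$. We have $\ord_xF\ge k$ on $Z$, so $F_0$ vanishes to order at least $k$ on $Z_0$. Thus
\[
H(\zeta)=F_0(\zeta)/\cos^k\zeta_1
\]
is entire. Outside the unit discs centered at the zeros of the cosine, $|\cos\zeta_1|\ge ce^{|\im\zeta_1|}$. Using the maximum principle inside these discs we get, for some integer $l$,
\[
|H(\zeta)|\le C(1+|\zeta|)^{l}\exp\bigl(\theta|\im\zeta|-k|\im\zeta_1|\bigr).
\]
For fixed $\zeta'$, Liouville's theorem shows that $H$ is a polynomial in $\zeta_1$ of degree at most $l$. If $k>\theta$, this polynomial tends to zero along the imaginary axis, and then $H\equiv0$. So $k=\theta$.

At the nodes $\zeta_1=i(|\zeta'|^2+j)$, $1\le j\le l+1$, we have $|\im\zeta|-|\im\zeta_1|\le1$. Lagrange interpolation at these nodes shows that $H$ has polynomial growth in $\C^m$. Hence $H$ is a nonzero polynomial.

There is a closed ball of radius $\pi/2$ in $\R^m$ on which $H$ has no zeros: take it far out, in a direction in which the part of $H$ of highest degree does not vanish. On this ball $\ord_xF_0\le k$, that is, the derivatives of $F_0$ of order at most $k$ have no common zero. By uniform convergence of the derivatives, the same is true of $F$ on a translate of the ball. This is (b).
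\end{proof}

\section{Sublevel sets}\label{s4}

We now turn Proposition~\ref{dichotomy} into a bound for real sublevel sets. The bound has to survive smooth perturbations, because the metric need not be analytic. We use two known results.

\begin{teorema}[Demailly-Koll\'ar {\cite[Main Theorem 0.2]{DK}}]
Let $B\subset\C^m$ be compact and let $0<\beta<\inf_Bc_x(F)$. If entire functions $P_n$ converge locally uniformly to $F\not\equiv0$, then $|P_n|^{-2\beta}\to|F|^{-2\beta}$ in $L^1$ of a neighborhood of $B$.
\end{teorema}

\begin{teorema}[Yomdin-Gromov, see \cite{Bur}]
Let $E\subset[0,1]^m$ be a semialgebraic set and let $K\geq1$. Then $E$ is the union of the images of at most $C$ maps $\phi:(0,1)^m\to E$ whose derivatives of orders $1$ to $K+1$ are bounded by $1$. The constant $C$ depends only on $m$, $K$, and the number and degrees of the polynomials that define $E$.
\end{teorema}

The next lemma compares real and complex sublevel sets. A comparison of this kind for analytic families, proved by monomialization, appears in \cite[Appendix A]{KO}. We combine the Yomdin-Gromov theorem with Taylor approximation and B\'ezout's theorem, as Katz and Rogers \cite{KR} did for a different problem.

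\begin{lemma}\label{realcomplex}
Let $B\subset\R^m$ be a closed ball, $U$ a neighborhood of $B$ in $\C^m$, and $0<\beta\le1$. Let $P$ range over polynomials of degree at most $K$ with uniformly bounded coefficients and with $\int_U|P|^{-2\beta}\le C_0$. Then, uniformly in $P$,
\[
|\{x\in B:\ |P(x)|\le s\}|\le Cs^{\beta-m/K},\qquad 0<s\le1.
\]
\end{lemma}

\begin{proof}
We may assume that $s$ is small. After a dilation, the Yomdin-Gromov theorem covers the sublevel set by the images of boundedly many maps $\phi$, with uniformly bounded derivatives up to order $K+1$. Fix one of them. Divide $(0,1)^m$ into cubes $Q$ of side $h$ comparable to $s^{1/K}$. Since there are at most $Cs^{-m/K}$ cubes, it is enough to prove that $|\phi(Q)|\le Cs^\beta$.

Let $\psi$ be the Taylor polynomial of $\phi$ of degree $K$ at the center of $Q$. On $Q$ we have $|\phi-\psi|+|D\phi-D\psi|\le Cs$, and so $|P\circ\psi|\le Cs$. Let $Q^*\subset\C^m$ be the polydisc of radius $h$ with the same center as $Q$. The degree of $P\circ\psi$ is at most $K^2$. By scaling and the equivalence of norms in finite dimensions, $|P\circ\psi|\le Cs$ on $Q^*$ as well. Moreover $\psi(Q^*)$ lies within distance $Ch$ of $B$, so it is contained in $U$.

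Let $J=\det D\psi$. By B\'ezout's theorem, $\psi$ is at most $K^m$-to-one on $\{J\ne0\}$. The change of variables formula and Chebyshev's inequality give
\[
\int_{Q^*}|J|^2\le K^m\vol_{\C^m}\{\zeta\in U:\ |P(\zeta)|\le Cs\}\le Cs^{2\beta}.
\]
Since $J$ also has bounded degree, scaling gives $\int_Q|J|\le C(\int_{Q^*}|J|^2)^{1/2}$. Therefore
\[
|\phi(Q)|\le\int_Q|\det D\phi|\le\int_Q|J|+Cs\le Cs^\beta.\qedhere
\]
\end{proof}

\begin{prop}\label{sublevel}
Let $F\in\B_1$, $F\not\equiv0$, and let $\theta>0$. There is a closed ball $B$ of radius greater than $\pi\theta/2$ with the following property. If $F_n\to F$ in $C^\infty_{\rm loc}(\R^m)$, then there is $C$ such that, for all large $n$,
\[
|\{x\in B:\ |F_n(x)|\le s\}|\le Cs^{1/\theta}\qquad\text{for all }s>0.
\]
If $\theta<1$, then $F$ has no zeros in $B$.
\end{prop}

\begin{proof}
Both conditions in Proposition~\ref{dichotomy} are open in $x$. So one of them holds on a closed ball $B$ of radius greater than $\pi\theta/2$. If $\theta<1$, each of them excludes zeros. It is enough to prove the estimate for small $s$.

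Assume (b). For each point of $B$ there are an integer $0\le j\le\theta$, a unit vector $e$, a unimodular constant $\omega$ and $\eta>0$ such that $\re(\omega\partial_e^jF_n)\ge\eta$ on a small ball about that point, for all large $n$. If $j=0$, the sublevel set misses this ball when $s<\eta$. If $j\ge1$, we use the following elementary fact \cite{CCW}: if $v^{(j)}\ge\eta$ on an interval, then $\{|v|\le s\}$ has length at most $C_j(s/\eta)^{1/j}$. We apply it on the lines parallel to $e$, and cover $B$ by finitely many of the small balls.

Assume now that (b) fails on $B$. Then (a) holds and $F$ has a zero in $B$, so we can choose $\beta$ with
\[
1/\theta<\beta<\min_Bc_x(F)\le1.
\]
By the Demailly-Koll\'ar theorem, there are $R$, $\eta$, $C_0$ and a complex neighborhood $U$ of $B$ such that $\int_U|P|^{-2\beta}\le C_0$ for every entire $P$ with $|P-F|\le\eta$ on $\{|\zeta|\le R\}$.

Choose $K$ so large that $2m/K<\beta-1/\theta$, and that the Taylor polynomials of $F$ of degree $K$ at all points of $B$ are within $\eta/2$ of $F$ on $\{|\zeta|\le R\}$. This is possible because $F$ is entire. For large $n$, Lemma~\ref{realcomplex} then applies to the Taylor polynomials $P_{n,b}$ of $F_n$ of degree $K$ at all points $b\in B$.

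Cover $B$ by at most $Cs^{-m/K}$ balls $\BB(b,s^{1/K})$ with $b\in B$. On each of them $|F_n-P_{n,b}|\le Cs$. Hence
\[
|\{x\in B:\ |F_n(x)|\le s\}|\le Cs^{-m/K}s^{\beta-m/K}\le Cs^{1/\theta}.\qedhere
\]
\end{proof}

\section{The sharp exponent}\label{s5}

We return to the manifold.

\begin{prop}\label{local}
Given $\theta>0$ and $N$, there are $\delta>0$, $C$ and $L_0$ with the following property. If $L\ge L_0$ and $z$ is an $N$-peak of $f\in E_L$, then there is $y\in M$ with $d_L(y,z)\le C$ such that, for all $s>0$,
\[
V_L\bigl\{w\in B_L(y,\pi\theta/2+\delta):\ |f(w)|\le s|f(z)|\bigr\}\le Cs^{1/\theta}.
\]
If $\theta<1$, we can also require that $|f|\ge|f(z)|/C$ on this ball.
\end{prop}

\begin{proof}
Otherwise, for every $n$ there is a counterexample $(L_n,f_n,z_n)$ with $\delta=1/n$, $C=n$, $L_n\ge n$ and $f_n(z_n)=1$. Let $F$ and $F_n$ be given by Lemma~\ref{blowup}. Let $B$ be the ball that Proposition~\ref{sublevel} assigns to $F$, and let $y$ be its center. By the symmetry of $F$, we may replace $B$ by its mirror image in $\partial\Omega$. So we can assume that $y\in\Omega$.

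The radius of $B$ exceeds $\pi\theta/2$. Hence, for large $n$,
\[
B_{L_n}(\kappa_n(y),\pi\theta/2+1/n)\subset\kappa_n(B\cap\Omega).
\]
The distances $d_{L_n}(\kappa_n(y),z_n)$ stay bounded. By Proposition~\ref{sublevel}, the points $\kappa_n(y)$ satisfy the conclusions with a constant independent of $n$. This is a contradiction.
\end{proof}

From now on $N$ is an integer with $Np\ge m+1$. We take $N=1$ if $p=\infty$.

\begin{lemma}\label{global}
Let $f\in E_L$, and let $A$ be $(\gamma,r)$-dense at level $L\ge r^2$. Suppose that for each $N$-peak $z$ of $f$ there is $y$ with $d_L(y,z)\le R$ and
\begin{equation}\label{hyp}
V_L\{w\in B_L(y,r):\ |f(w)|\le s|f(z)|\}\le\frac\gamma2\,V_L(B_L(y,r)).
\end{equation}
Then, with $C=C(M,p)$,
\[
\|f\|_p\le C(1+R+r)^Nr^{-m/p}s^{-1}\gamma^{-1/p}\|f\|_{L^p(A)}.
\]
Moreover, if $p<\infty$, then for every $x\in M$
\begin{equation}\label{pointwise}
|f(x)|^p\le\frac{C(1+R+r)^{Np}}{\gamma r^ms^p}\int_A\frac{|f(w)|^p}{(1+d_L(x,w))^{Np}}\,dV_L(w).
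\end{equation}
\end{lemma}

\begin{proof}
We may assume that $f\not\equiv0$. Given $x$, let $z$ maximize $|f(\cdot)|(1+d_L(x,\cdot))^{-N}$. Then $z$ is an $N$-peak and
\[
|f(x)|\le|f(z)|(1+d_L(x,z))^{-N}.
\]
By \eqref{hyp}, $|f|>s|f(z)|$ on a subset of $A\cap B_L(y,r)$ of $V_L$-measure at least $c\gamma r^m$. This already settles the case $p=\infty$.

For $w$ in that subset, $1+d_L(x,w)\le(1+R+r)(1+d_L(x,z))$, and \eqref{pointwise} follows. Integrating \eqref{pointwise} in $x$ gives the bound for $\|f\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition~\ref{local} with $\theta=2r/\pi$. It gives \eqref{hyp} with $s=c\gamma^\theta$, where $c$ and $R$ do not depend on $L$, $f$ or $\gamma$. The theorem follows from Lemma~\ref{global}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For part (2) with $k\ge1$, repeat the last proof with $\theta=k$ and with the $\delta$ of Proposition~\ref{local}. For $k=0$ and $r<\pi/2$, the last assertion of that proposition gives \eqref{hyp} with $s$ independent of $\gamma$.

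For part (1) we use a power of the sine, as Kovrijkine did in \cite{Kov}. We may assume that $\gamma$ is small, since $\Lambda_p\ge1$. Choose $\ell$, $r'$ and $\eta>0$ with $k\pi<\ell<2r'<2r$ and $k\pi/\ell+\eta<1$. Put
\[
F(x)=\sin^k(\pi x_1/\ell)\,\Phi(\eta x),\qquad S=\{x:\ \dist(x_1,\ell\mathbb Z)\le C_1\gamma\}.
\]
Every point lies within $\ell/2<r'$ of one of the hyperplanes $x_1\in\ell\mathbb Z$. So we can fix $C_1$ such that, for small $\gamma$,
\[
|S\cap\BB(x,r')|\ge2\gamma|\BB(x,r)|\qquad\text{for all }x.
\]
Also $\|F\|_{L^p(S)}\le C\gamma^{k+1/p}$.

Let $L_n\to\infty$, let $z_n$ be a fixed interior point, and let $f_n$ be given by Lemma~\ref{transplant}. For $R>0$ put
\[
A_n=M\setminus\kappa_n(\BB(0,R)\setminus S).
\]
For large $n$, this set is $(\gamma,r)$-dense at level $L_n$. Take norms with respect to $V_{L_n}$. Then $\|f_n\|_p\to\|F\|_p$. If $R$ is large enough in terms of $\gamma$, the uniform decay of the $f_n$ gives
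\[
\limsup_n\|f_n\|_{L^p(A_n)}\le C\gamma^{k+1/p}.\qedhere
\]
\end{proof}

\begin{remark}
The condition $L\ge L_0$ cannot be removed from Theorem~\ref{main}. On a closed dumbbell with a thin neck we can have $\sqrt{\lambda_2}\operatorname{diam}M<r<\pi/2$, and by scaling $\lambda_2=1$. At level $L=\lambda_2$, every ball of radius $r/\sqrt L$ is all of $M$. Take $f$ to be the second eigenfunction and $A$ a thin neighborhood of a smooth piece of its nodal set. This gives $\Lambda_p\ge c\gamma^{-1-1/p}$.
\end{remark}

\section{Dependence on the radius}\label{s6}

The constant in Theorem~\ref{main} depends on $r$ in an unknown way. To control it, we replace a function of large type by one of fixed type, using Demailly's approximation method \cite{Dem}.

\begin{prop}\label{larger}
Given $N$ and $0<\epsilon<1$, there is $C$ with the following property. Let $F\in\B_1$ satisfy $F(0)=1$ and $|F(x)|\le(1+|x|)^N$. For all $r\ge1$ and $0<\gamma\le1$ there is $y$ with $|y|\le Cr$ such that
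\[
\bigl|\{x\in\BB(y,r):\ |F(x)|\le(\gamma/C)^{(1+2\epsilon)2r/\pi}\}\bigr|\le\frac\gamma8\,|\BB(y,r)|.
\]
\end{prop}

\begin{proof}
All constants in this proof depend only on $m$, $N$ and $\epsilon$. Put
\[
\theta=\frac{2r}\pi,\qquad C_1=\sup_x(1+|x|)^N|\Phi(\epsilon x)|,\qquad
u(\zeta)=\frac1\theta\log\frac{|F(\theta\zeta)\Phi(\epsilon\theta\zeta)|}{C_1}.
\]
Then $u\le0$ on $\R^m$ and $u(0)\ge-C$. For $\xi,\eta\in\R^m$, apply the Poisson inequality for bounded functions of exponential type \cite[Chapter 6]{Boas} on the line $t\mapsto\xi+t\eta$. It gives
\begin{equation}\label{poisson}
u(\xi+i\eta)\le(1+\epsilon)|\eta|+\frac1\pi\int_\R\frac{u(\xi+t\eta)}{1+t^2}\,dt\le(1+\epsilon)|\eta|.
\end{equation}

We claim that, for each $R$,
\begin{equation}\label{osc}
\int_{\BB(0,R)}(u_\tau-u)\,dx\le C_R\tau^{1/3},\qquad 0<\tau\le1.
\end{equation}
Let $\nu_h$ be the law of $h(\xi+t\eta)$, where $\xi+i\eta$ is uniformly distributed in the unit ball of $\C^m$ and $t$ is an independent Cauchy variable. It is a symmetric probability measure on $\R^m$. By \eqref{poisson}, the function $u-2|\im\zeta|$ is nonpositive, and its mean over the complex ball of radius $h$ centered at $x\in\R^m$ is at most $u*\nu_h(x)$.

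If $|\omega|\le\tau$, that ball is contained in the ball of radius $h+\tau$ centered at $x+\omega$. The submean inequality on the larger ball gives
\begin{equation}\label{harnack}
u_\tau(x)\le2(h+2\tau)+q\,(u*\nu_h)(x),\qquad q=(1+\tau/h)^{-2m}.
\end{equation}
With $x=0$, $\tau=0$ and $h=1$, we get $\int|u|\,d\nu_1\le C$. On each bounded set, $\nu_1$ dominates a positive multiple of Lebesgue measure. So $u$ is uniformly bounded in $L^1_{\rm loc}(\R^m)$.

Let $0\le\chi\le1$ be a Lipschitz function of compact support that equals $1$ on $\BB(0,R)$. Since $\nu_1$ has a finite moment of order $1/2$, we have $|\chi-\chi*\nu_h|\le Ch^{1/2}$. For $\tau\le h\le1$, \eqref{harnack} and $u\le 0$ give
\[
\int\chi\,(u_\tau-u)\le C_Rh+\int_{\operatorname{supp}\chi}|u|\,(\chi-q\,\chi*\nu_h)\le C_R(h^{1/2}+\tau/h).
\]
The choice $h=\tau^{2/3}$ proves \eqref{osc}.

Now fix $j\ge3m/\epsilon$ and put $\sigma=j(1+\epsilon)$. Let $G$ be given by Lemma~\ref{extension} for the weight $ju$. Then $G\in\B_\sigma$, $G(0)=1$ and $|G(x)|\le C(1+|x|)^{m+2}$. By \eqref{normal}, the functions with these three properties form a compact family, which does not contain $0$. We apply Proposition~\ref{sublevel} to the functions $G(\cdot/\sigma)$, with $\sigma$ in place of $\theta$. By compactness, there is $y_0$ with $|y_0|\le C$ such that
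\[
|\{x\in\BB(y_0,\pi/2):\ |G(x)|\le s\}|\le Cs^{1/\sigma}\qquad\text{for all }s>0.
\]

Take $\tau=(\gamma/C)^3$ with $C$ large. By the last estimate and \eqref{osc}, the inequalities
\[
|G|\ge(\gamma/C)^\sigma\qquad\text{and}\qquad u_\tau\le u+1
\]
both hold on $\BB(y_0,\pi/2)$ outside a set of relative measure $\gamma/8$. On that ball, \eqref{submean} gives $|G|\le C\tau^{-m}e^{ju_\tau}$. So, outside the exceptional set,
\[
u\ge\frac{\sigma+3m}{j}\log\gamma-C\ge(1+2\epsilon)\log\gamma-C.
\]
Since $|F(\theta x)|\ge e^{\theta u(x)}$, the proposition holds with $y=\theta y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Fix $r\ge1$. By Theorem~\ref{main}, there is $\gamma_0=\gamma_0(M,p,\epsilon,r)>0$ such that the estimate holds with $C=1$ for $\gamma\le\gamma_0$.

Let $C$ be the constant of Proposition~\ref{larger}, applied with $\min(\epsilon,1)/2$ in place of $\epsilon$. We may assume that $C\ge1$. We claim that for large $L$ and all $\gamma\in[\gamma_0,1]$, every $f\in E_L$ satisfies the hypothesis of Lemma~\ref{global} with
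\[
R=Cr+1,\qquad s=\tfrac12(\gamma/C)^{(2/\pi+\epsilon)r}.
\]
If not, take counterexamples $(L_n,f_n,z_n,\gamma_n)$ with $L_n\to\infty$, $f_n(z_n)=1$ and $\gamma_n\to\gamma>0$. Let $F$ be the limit in Lemma~\ref{blowup}, and let $y$ be given by Proposition~\ref{larger}. We can assume that $y\in\Omega$, since reflecting $y$ into $\Omega$ does not increase $|y|$.

At least half of $\BB(y,r)$ lies in $\Omega$. By uniform convergence, the set in \eqref{hyp} therefore has relative measure at most $\gamma/4+o(1)$ in $B_{L_n}(\kappa_n(y),r)$. This contradiction proves the claim.

The theorem now follows from Lemma~\ref{global}, because $(1+R+r)^N\le C_2^r$ with $C_2$ independent of $r$.
\end{proof}

\begin{remark}\label{euclid}
The same proofs apply when $M=\R^m$, $m\ge1$, and $E_L$ is the space of bounded functions in $L^p$ with spectrum in $\{|\xi|^2\le L\}$. By scaling we can take $L=1$. The compactness given by \eqref{normal} then replaces Lemma~\ref{blowup}, and Lemma~\ref{transplant} is not needed.
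\end{remark}

\section{Logvinenko-Sereda sets and Carleson measures}\label{s7}

\begin{proof}[Proof of Corollary \ref{charact}]
(1) Let $\{A_L\}$ be relatively dense. Theorem~\ref{main} takes care of $L\ge L_0$. For $L\le L_0$, the volume of $A_L$ is bounded below. Since $E_{L_0}$ has finite dimension, by compactness it suffices to show that a nonzero $f\in E_{L_0}$ vanishes only on a null set.

All derivatives of a smooth function vanish almost everywhere on its zero set. The component of $f$ in each eigenspace is a polynomial in $\Delta_M$ applied to $f$. So if the zero set of $f$ had positive measure, each component would vanish to infinite order at an interior point. Aronszajn's unique continuation theorem would then give $f=0$.

Conversely, suppose that $\{A_L\}$ is not relatively dense. Then there are $L_n$ and $z_n$ with
\[
V_{L_n}(A_{L_n}\cap B_{L_n}(z_n,n))\le1/n.
\]
If $L_n$ is bounded along a subsequence, then $\vol(A_{L_n})\to0$ along it, and the inequality fails for the first eigenfunction. Otherwise $L_n\to\infty$. Moving $z_n$ by a $d_{L_n}$-distance at most $n/2$, we can arrange that $d_{L_n}(z_n,\partial M)\to\infty$. Apply Lemma~\ref{transplant} to $\Phi(\cdot/2)$. With respect to $V_{L_n}$, the norms $\|f_n\|_p$ are bounded below, while $\|f_n\|_{L^p(A_{L_n})}\to0$.

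(2) Assume the bound on balls. A covering argument gives
\[
\int(1+d_L(x,w))^{-m-1}\,d\mu_L(x)\le CL^{-m/2}.
\]
For $L\ge L_0$, the proof of Theorem~\ref{main} gives \eqref{pointwise} with $A=M$, $r=\gamma=1$ and fixed $R$ and $s$. Integrating it against $\mu_L$ gives the desired inequality. For $L\le L_0$, the masses $\mu_L(M)$ are bounded and all norms on $E_{L_0}$ are comparable to $\|\cdot\|_p$.

Conversely, assume the inequality. Testing it on constants shows that $\mu_L(M)\le C$. So if $L_n^{m/2}\mu_{L_n}(B_{L_n}(z_n,1))\to\infty$, then $L_n\to\infty$. Apply Lemma~\ref{transplant} to $\Phi(\eta\,\cdot)$ with $\eta$ small. For large $n$ we get $|f_n|\ge1/2$ on $B_{L_n}(z_n,1)$, while $\int_M|f_n|^p\,d\!\vol\le CL_n^{-m/2}$. This is a contradiction.
\end{proof}

\end{document}
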